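\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathcal G_d}
\newcommand{\K}{\mathcal K}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Extremals for a Radon-like transform]{A Short Proof of Christ's Theorem on Extremals for a Radon-like Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that the $L^{(d+1)/d}\to L^{d+1}$ inequality for convolution with affine surface measure on a paraboloid has extremizers, and that its extremizing sequences are precompact modulo symmetries. We give a short, self-contained proof of the whole theorem, including the uniform bounds and the smoothness of extremizers. It uses no level set decomposition, interpolation, rearrangement or Fourier analysis.
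\end{abstract}

\maketitle

\section{Introduction}

When a norm inequality is invariant under a noncompact group, three questions arise about the functions for which it is nearly sharp.
\begin{enumerate}
\item Can each of them be moved by the group so that a definite part of it lies in a fixed bounded set?
\item After this has been done, do extremizing sequences have convergent subsequences?
\item How regular are the limits?
\end{enumerate}

Write $x=(x',x_d)\in\R^{d-1}\times\R$, where $d\ge2$, and let $\sigma$ be the image of Lebesgue measure on $\R^{d-1}$ under $t\mapsto(t,|t|^2)$. We consider these questions for
\begin{gather}
\T f=f*\sigma,\notag\\
\norm{\T f}_{L^{d+1}(\R^d)}\le\A\norm f_{L^{(d+1)/d}(\R^d)},\label{eq:main}
\end{gather}
where $\A$ is the best constant. The answers are contained in the main theorem of Christ's paper \cite{C}.

The known proof occupies three papers. The first, \cite{Cq}, establishes a combinatorial inverse theorem and a Lorentz space bound. The second, \cite{C}, introduces a quasi-distance between paraballs, shows that distant paraballs and distant level sets interact weakly, and then localizes near-extremizers in height and in space. The third, by Christ and Xue \cite{CX}, obtains smoothness from a family of weighted inequalities. Biswas \cite{Bi} and Flock \cite{Fl} have obtained corresponding results for other operators.

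Existence alone can also be proved by rearrangement; see \cite{C} and Drouot \cite{D1}. The extremizers are identified in \cite{Cr}, which builds on \cite{C} and \cite{CX}. We know of no earlier alternative proof of precompactness for nonradial sequences. In particular, Drouot's stability theorem for the Radon transform \cite{D2} takes it from \cite{C}.

Here each of the three questions is settled by one short argument. The first is answered by a refined form of \eqref{eq:main}, which follows from two changes of variables, John's theorem and H\"older's inequality. For the second, we pass to the weak limit in the Euler--Lagrange equation. For the third, we apply the inverse function theorem to that equation. The uniform bounds, which in \cite{C} are the means of proving compactness, become corollaries of it. No result of the papers just mentioned is used. We do exploit the exact affine structure of $\T$, whereas the method of \cite{C} is meant to extend to operators with only approximate symmetries.

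\section{Results}

Put $p=(d+1)/d$ and $q=d+1$. These exponents are conjugate, and $q=dp$.

\begin{definition}
A nonzero $f\in L^p$ is an \emph{extremizer} if $\norm{\T f}_q=\A\norm f_p$. An \emph{extremizing sequence} consists of functions $f_\nu\ge0$ with $\norm{f_\nu}_p=1$ and $\norm{\T f_\nu}_q\to\A$.
\end{definition}

The symmetry group $\G$ and its action $f\mapsto\phi^*f$ are described in \S\ref{sub:sym}. The transpose of $\T$ is denoted by $\T^*$.

\begin{theorem}[Christ \cite{C}]\label{thm:main}
\textup{(i)} Inequality \eqref{eq:main} has an extremizer.

\noindent\textup{(ii)} For every extremizing sequence there are a subsequence $f_{\nu_i}$ and $\phi_i\in\G$ such that $\phi_i^*f_{\nu_i}$ converges in $L^p$ to an extremizer of norm one.

\noindent\textup{(iii)} There are $C_0<\infty$, $\Psi:[0,\infty)\to[0,\infty)$ and $\rho,\eta:[1,\infty)\to(0,\infty)$, depending only on $d$, with
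\[
\Psi(t)\ge t^p,\qquad \lim_{t\to0^+}\frac{\Psi(t)}{t^p}=\lim_{t\to\infty}\frac{\Psi(t)}{t^p}=\infty,
\]
and with $\rho(R),\eta(R)\to0$ as $R\to\infty$, for which the following holds. Given an extremizing sequence, one can find $\phi_\nu\in\G$ and write $\phi_\nu^*f_\nu=g_\nu+h_\nu$, where $\norm{h_\nu}_p\to0$ and each $g=g_\nu$ is a nonnegative function satisfying
\begin{equation}\label{eq:bounds}
\int\Psi(g)\le C_0,\qquad \int_{|x|\ge R}g^p\le\rho(R)\quad\text{for all }R\ge1.
\end{equation}
In addition, for each $R\ge1$ there are nonnegative $g^\sharp,g^\flat$, both obeying \eqref{eq:bounds}, such that
\begin{equation}\label{eq:split}
g=g^\sharp+g^\flat,\qquad \norm{g^\sharp}_{C^1}\le R,\qquad \norm{g^\flat}_p\le\eta(R).
\end{equation}

\noindent\textup{(iv)} If $f\ge0$ is an extremizer of norm one, then $g=\phi^*f$ satisfies \eqref{eq:bounds} and \eqref{eq:split} for some $\phi\in\G$.

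\noindent\textup{(v)} Every complex-valued extremizer is almost everywhere equal to a unimodular constant times a nonnegative $C^\infty$ function.

\noindent\textup{(vi)} If $f\ge0$ is an extremizer of norm one, then
\begin{equation}\label{eq:EL}
\T^*[(\T f)^d]=\A^{d+1}f^{1/d}\quad\text{almost everywhere},
\end{equation}
and $f$ has positive essential infimum on every compact set.
\end{theorem}

The main step is the inequality
\begin{equation}\label{eq:refined}
\norm{\T f}_q\le C\,M(f)^\theta\,\norm f_p^{1-\theta},\qquad \theta=\frac{d-1}{d^2},
\end{equation}
where $M$ is the Morrey norm over paraballs defined in \eqref{eq:M}. With an unspecified $\theta>0$, this follows from the theory of quasiextremals in \cite{Cq}. Our contribution is the direct proof in \S\ref{sec:refined}, and the short route from there to the theorem.

Several ingredients are borrowed. The flattening of the paraboloid is from \cite{Cq}, and the two estimates combined in \S\ref{sec:refined} play the roles of the inflation and slicing bounds of that paper. Identity \eqref{eq:BP} is a Blaschke--Petkantschin formula, of the kind applied to Radon transforms by Busemann \cite{Bu} and Drury \cite{Dr}. Identity \eqref{eq:Riesz} is the classical relation between the Radon transform and a Riesz potential \cite{Hel}. We estimate that potential by the method of Hedberg \cite{Hed} and Adams \cite{Ad}.

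The strategy of first securing a nonzero weak limit goes back to Lieb \cite{L}; Palatucci and Pisante \cite{PP} carry it out with Morrey norms for Sobolev inequalities. Taking weak limits of approximate critical points is standard; for convolution operators compare \cite{KS}. The polynomial map $S$ of \S\ref{sec:weak} appears in \cite{CX}. Deriving regularity from a group action and the inverse function theorem is an adaptation of Angenent's parameter trick \cite{An}; see also Dancer \cite{Da}. The lower bound in (vi) comes from the positivity of $\T^*\T$, as in \cite{C} and \cite{Ta}.

All functions are Borel measurable, and are real-valued unless we say otherwise. Constants $C$ depend only on $d$. We write $\jap a=(1+|a|^2)^{1/2}$, and $J_\phi$ for the absolute value of the Jacobian determinant of a map $\phi$. All Jacobians that occur are constant.

\section{Preliminaries}

\subsection{Symmetries}\label{sub:sym}
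The map $\kappa(y)=(y',y_d+|y'|^2)$ preserves Lebesgue measure. Given $f$, we always write $f=F\circ\kappa$. Then
\begin{equation}\label{eq:flat}
\T f(x)=\int_{\R^{d-1}}F(s,H_x(s))\,ds,\qquad H_x(s)=2x'\cdot s+x_d-|x'|^2 .
\end{equation}
Here $x\mapsto H_x$ is a diffeomorphism, with constant Jacobian, from $\R^d$ onto the space of affine functions on $\R^{d-1}$.

Call $\Lambda:\R^d\to\R^d$ \emph{admissible} if
\[
\Lambda(s,t)=(Ls+s_0,\ \lambda t+m(s)),
\]
with $L$ linear and invertible, $\lambda\ne0$, and $m$ affine. The group $\G$ consists of the maps $\phi=\kappa^{-1}\Lambda\kappa$ with $\Lambda$ admissible, and it acts by $\phi^*f=J_\phi^{1/p}f\circ\phi$. Note that $J_\phi=J_\Lambda=|\lambda\det L|$.

An admissible $\Lambda$ carries the graph of $H_x$ to the graph of $H_{\psi(x)}$, where
$H_{\psi(x)}(Ls+s_0)=\lambda H_x(s)+m(s)$. Hence $J_\psi=|\lambda|^d/|\det L|$, and \eqref{eq:flat} gives $\T(f\circ\phi)=|\det L|^{-1}(\T f)\circ\psi$. Therefore
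\[
\norm{\phi^*f}_p=\norm f_p,\qquad \norm{\T\phi^*f}_q=\norm{\T f}_q .
\]
The pair $(\psi,\phi)$ multiplies $x_d-y_d-|x'-y'|^2=H_x(y')-\kappa(y)_d$ by $\lambda$, so it is a symmetry in the sense of \cite{C}. We label the pair by the component that acts on the argument of $f$.

\subsection{Paraballs}
Let $\B=\{y:|\kappa(y)|<1\}$. Its images under $\G$ are comparable to the paraballs of \cite{C}. For $f\ge0$ set
\begin{equation}\label{eq:M}
M(f)=\sup_{\phi\in\G}\int_\B\phi^*f=\sup_{\Lambda\text{ admissible}}J_\Lambda^{1/p}\int_{|z|<1}F(\Lambda z)\,dz .
\end{equation}
If $\Lambda$ is admissible then so is $z\mapsto\Lambda(rz)$, and thus
\begin{equation}\label{eq:balls}
\int_{|z|<r}F(\Lambda z)\,dz\le r^{d/q}J_\Lambda^{-1/p}M(f)\qquad(r>0).
\end{equation}

\subsection{Two identities}
For a function $g$ on $\R^d$ and $y\in\R^d$, define the slice
\[
g_y(a)=g(a,\,y_d+|a-y'|^2),\qquad a\in\R^{d-1},
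\]
so that $\T^*g(y)=\int g_y$. For $h\ge0$ on $\R^{d-1}$ put
\[
D(h)=\int|\det(a_1-a_0,\dots,a_{d-1}-a_0)|\prod_{j=0}^{d-1}h(a_j)\,da_j .
\]

\begin{lemma}\label{lem:identities}
For $g\ge0$,
\begin{equation}\label{eq:BP}
\int_{\R^d}D(g_y)\,dy=2^{1-d}\Big(\int g\Big)^d .
\end{equation}
For each $y\in\R^d$ and each affine bijection $\ell$ of $\R^{d-1}$, there is an admissible $\Lambda$ with $J_\Lambda=2J_\ell$ such that for all $f\ge0$,
\begin{equation}\label{eq:Riesz}
\int_{\R^{d-1}}(\T f)_y\,\jap\ell^{1-d}=\gamma\int_{\R^d}\frac{F(\Lambda z)}{|z|}\,dz .
\end{equation}
Here $\gamma=\int_{\R^{d-2}}\jap\beta^{1-d}\,d\beta<\infty$, with $\gamma=1$ when $d=2$.
\end{lemma}

\begin{proof}
Fix affinely independent $a_0,\dots,a_{d-1}$. The map $y\mapsto(y_d+|a_j-y'|^2)_{j=0}^{d-1}$ is $\kappa$ followed by an affine bijection, and its Jacobian is $2^{d-1}|\det(a_1-a_0,\dots,a_{d-1}-a_0)|$. Integrating first in $y$ gives \eqref{eq:BP}.

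By \eqref{eq:flat}, $(\T f)_y(a)=\int F\big(\kappa(y)+(s,2a\cdot s)\big)\,ds$. Write $\ell(a)=L(a-a_0)$ and put
\[
\Lambda(\xi,t)=\kappa(y)+(L^\top\xi,\ 2t+2a_0\cdot L^\top\xi).
\]
The substitution $b=\ell(a)$, $s=L^\top\xi$ has Jacobian one, and it turns the left side of \eqref{eq:Riesz} into
\[
\iint F(\Lambda(\xi,b\cdot\xi))\,\jap b^{1-d}\,db\,d\xi .
\]
For $\xi\ne0$ write $b=t\xi/|\xi|^2+\beta$ with $\beta\perp\xi$. Then $b\cdot\xi=t$ and $db=|\xi|^{-1}dt\,d\beta$. Finally,
\[
|\xi|^{-1}\int_{\xi^\perp}\big(1+t^2|\xi|^{-2}+|\beta|^2\big)^{(1-d)/2}\,d\beta=\gamma\,(|\xi|^2+t^2)^{-1/2}.\qedhere
\]
\end{proof}

When $\ell(a)=2a$ we have $\Lambda z=\kappa(y)+2z$, and \eqref{eq:Riesz} reads
\begin{equation}\label{eq:kernel}
\T^*(w\,\T f)(y)=\int k(y,z)f(z)\,dz,
\end{equation}
where $w(x)=\jap{2x'}^{1-d}$ and $k(y,z)=2^{1-d}\gamma\,|\kappa(y)-\kappa(z)|^{-1}$. Since $d\ge2$, we have $\sup_y\int_Ek(y,z)\,dz<\infty$ for every ball $E$. By Fubini's theorem, then,
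\begin{equation}\label{eq:energy}
\int w\,|\T f|^2=\iint k(y,z)f(z)\overline{f(y)}\,dz\,dy
\end{equation}
for every bounded, compactly supported, complex-valued $f$.

\subsection{Analytic preliminaries}
Besides the inverse function theorem in Banach spaces and the Sobolev embedding theorem, we use the following textbook facts.
\begin{itemize}
\item (John \cite{J}.) For any norm $N$ on $\R^n$ there is an invertible matrix $L$ with $|\xi|\le N(L^\top\xi)\le\sqrt n\,|\xi|$ for all $\xi$.
\item $L^p$ is uniformly convex: if $\norm{f_\nu}_p,\norm{g_\nu}_p\le1$ and $\norm{f_\nu+g_\nu}_p\to2$, then $\norm{f_\nu-g_\nu}_p\to0$. Consequently weak convergence together with convergence of norms implies strong convergence.
\item If $1<r<\infty$, a bounded sequence in $L^r$ which converges almost everywhere also converges weakly, to the same limit.
\end{itemize}

\begin{lemma}\label{lem:local}
If $f_\nu\rightharpoonup f$ weakly in $L^p$, then along a subsequence $\T f_\nu\to\T f$ and $\T^*f_\nu\to\T^*f$ almost everywhere.
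\end{lemma}

\begin{proof}
Fix a ball $E$. We claim that $\{\T s:|s|\le\chi_E\}$ is compact in $L^q$. Given $|s_\nu|\le\chi_E$, pass to a subsequence with weak-$*$ limit $s$ in $L^\infty$, and put $e_\nu=s_\nu-s$. Then $\int k(y,z)e_\nu(z)\,dz\to0$ pointwise and boundedly, so $\int w|\T e_\nu|^2\to0$ by \eqref{eq:energy}. Along a further subsequence $\T e_\nu\to0$ almost everywhere. As $|\T e_\nu|\le2\T\chi_E\in L^q$, dominated convergence proves the claim.

A weakly null sequence in $L^p$ tends to zero uniformly on compact subsets of $L^q$. Hence
\[
\int_E|\T^*(f_\nu-f)|=\sup_{|s|\le\chi_E}\int(f_\nu-f)\,\T s\longrightarrow0 .
\]
Thus $\T^*f_\nu\to\T^*f$ in $L^1_{\rm loc}$, and so almost everywhere along a subsequence. The reflection $x\mapsto-x$ interchanges $\T$ and $\T^*$.
\end{proof}

\section{Step 1: Concentration on a paraball}\label{sec:refined}

We estimate one slice at a time, using a weight $\jap\ell$ adapted to the slice. The first lemma chooses $\ell$, and the second holds for every choice.

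\begin{lemma}\label{lem:John}
Let $h\ge0$ be bounded and compactly supported on $\R^{d-1}$, with $\int h>0$. There is an affine bijection $\ell$ of $\R^{d-1}$ such that
\[
\int h\,\jap\ell\le C\big(J_\ell\,D(h)\big)^{1/d}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\int h=1$. Then there is a point $a_0$ with
\begin{equation}\label{eq:a0}
\int|\det(a_1-a_0,\dots,a_{d-1}-a_0)|\prod_{j=1}^{d-1}h(a_j)\,da_j\le D(h).
\end{equation}
John's theorem, applied to the norm $\xi\mapsto\int|\xi\cdot(a-a_0)|h(a)\,da$, provides $\ell(a)=L(a-a_0)$ such that
\[
|\xi|\le\int|\xi\cdot\ell(a)|\,h(a)\,da\le\sqrt d\,|\xi|\qquad(\xi\in\R^{d-1}).
\]
The upper bound gives $\int h\jap\ell\le C$. The lower bound gives $\int\operatorname{dist}(\ell(a),V)h(a)\,da\ge1$ for every proper linear subspace $V$. Now
\[
|\det(\ell(a_1),\dots,\ell(a_{d-1}))|=\prod_{j=1}^{d-1}\operatorname{dist}\big(\ell(a_j),\operatorname{span}\{\ell(a_i):1\le i<j\}\big).
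\]
Integrate this against $h$ in the variables $a_{d-1},\dots,a_1$, in that order. With \eqref{eq:a0}, the result is $J_\ell D(h)\ge1$.
\end{proof}

\begin{lemma}\label{lem:Hedberg}
If $f\in L^p$ and $0\le f\le N$, then for all $y$ and all affine bijections $\ell$,
\[
\int(\T f)_y\,\jap\ell^{1-d}\le C\,N^{1/d^2}M(f)^{1-1/d^2}J_\ell^{-(d-1)/d}.
\]
\end{lemma}

\begin{proof}
Let $\mu=J_\ell^{-1/p}M(f)$. Insert $|z|^{-1}=\int_{|z|}^\infty r^{-2}\,dr$ in \eqref{eq:Riesz} and use \eqref{eq:balls}. The left side is then at most
\[
C\int_0^\infty\min(Nr^d,\mu r^{d/q})\,\frac{dr}{r^2}\le C\,N^{1/d^2}\mu^{1-1/d^2},
\]
as one sees by splitting the integral at $r=(\mu/N)^{q/d^2}$. Finally, $(1-d^{-2})/p=(d-1)/d$.
\end{proof}

\begin{proposition}\label{prop:refined}
Inequality \eqref{eq:refined} holds for all nonnegative $f\in L^p$.
\end{proposition}

\begin{proof}
By monotone convergence it suffices to take $f$ bounded with compact support, and to bound the norm of $u=\chi_E\T f$ for an arbitrary ball $E$. Then $u$ is also bounded with compact support.

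Let $f^y=f\chi_{\{f\le f(y)\}}$. In the double integral $(\T f)^2$, one of the two values of $f$ is at least as large as the other. By symmetry,
\[
(\T f(x))^2\le2\int f(x-\zeta)\,(\T f^{x-\zeta})(x)\,d\sigma(\zeta).
\]
Multiply by $u(x)^{d-1}$, integrate, and substitute $x=y+\zeta$. This gives
\begin{equation}\label{eq:order}
\int u^q\le2\int_{\R^d}f(y)\Big(\int_{\R^{d-1}}u_y^{d-1}\,(\T f^y)_y\Big)\,dy .
\end{equation}

Fix $y$ with $\int u_y>0$; other values of $y$ contribute nothing. Write $v=(\T f^y)_y$, and take $\ell$ from Lemma~\ref{lem:John} with $h=u_y^q$. Wherever $u_y\ne0$ we have $v\le u_y$, so
\[
u_y^{d-1}v\le u_y^{d-1/d}\,v^{1/d}=\big(u_y^q\jap\ell\big)^{(d-1)/d}\big(v\jap\ell^{1-d}\big)^{1/d}.
\]
Apply H\"older's inequality. Bound the first factor by Lemma~\ref{lem:John}, and the second by Lemma~\ref{lem:Hedberg} for $f^y$, with $N=f(y)$ and $M(f^y)\le M(f)$. The two factors contribute $J_\ell^{\theta}$ and $J_\ell^{-\theta}$, which cancel, and we are left with
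\[
\int u_y^{d-1}v\le C\,D(u_y^q)^\theta\,f(y)^{1/d^3}\,M(f)^{p\theta}.
\]
Here we used $p\theta=(d^2-1)/d^3$. Since also $1+d^{-3}=p(1-\theta)$, it follows from \eqref{eq:order}, H\"older's inequality and \eqref{eq:BP} that
\begin{align*}
\int u^q&\le C\,M(f)^{p\theta}\int f(y)^{p(1-\theta)}D(u_y^q)^\theta\,dy\\
&\le C\,M(f)^{p\theta}\,\norm f_p^{p(1-\theta)}\Big(\int u^q\Big)^{d\theta}.
\end{align*}
As $d\theta=1-1/d$ and $(\int u^q)^{1/d}=\norm u_q^p<\infty$, this is the required bound.
\end{proof}

\begin{remark}
This proof did not use \eqref{eq:main}. Since $M(f)\le C\norm f_p$, it also shows that $\A<\infty$.
\end{remark}

\section{Step 2: Weak limits are extremizers}\label{sec:weak}

By Proposition~\ref{prop:refined} there is $c_0>0$ such that, whenever $f\ge0$, $\norm f_p=1$ and $\norm{\T f}_q\ge\A/2$,
\begin{equation}\label{eq:normalize}
\int_\B\phi^*f\ge c_0\quad\text{for some }\phi\in\G .
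\end{equation}
Let $\K$ be the set of nonnegative extremizers $g$ with $\norm g_p=1$ and $\int_\B g\ge c_0$. For real $f\in L^p$ define
\[
S(f)=\big(\A^{-q}\,\T^*[(\T f)^d]\big)^d .
\]
Both $\T$ and $\T^*$ have norm $\A$ from $L^p$ to $L^q$, so
\begin{equation}\label{eq:S}
\norm{S(f)}_p\le\norm f_p^{d^2}.
\end{equation}

\begin{proposition}\label{prop:compact}
Every extremizing sequence with $\int_\B f_\nu\ge c_0$ has a subsequence converging in $L^p$ to some $f\in\K$ with $S(f)=f$.
\end{proposition}

\begin{proof}
Put $v_\nu=\A^{-q}\T^*[(\T f_\nu)^d]\ge0$. Then $\norm{v_\nu}_q\le1$ and
\[
\int v_\nu f_\nu=\A^{-q}\norm{\T f_\nu}_q^q\to1 .
\]
This forces $\norm{v_\nu}_q\to1$, so $\int v_\nu S(f_\nu)=\norm{v_\nu}_q^q\to1$ as well. Hence $\norm{f_\nu+S(f_\nu)}_p\to2$, and uniform convexity gives $\norm{f_\nu-S(f_\nu)}_p\to0$.

Pass to a subsequence with $f_\nu\rightharpoonup f$. Then $f\ge0$ and $\int_\B f\ge c_0$, so $f\ne0$. By Lemma~\ref{lem:local} we may assume that $(\T f_\nu)^d\to(\T f)^d$ almost everywhere, hence weakly in $L^p$. The same reasoning for $\T^*$ then gives $S(f_\nu)\rightharpoonup S(f)$ along a further subsequence. Therefore $S(f)=f$.

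Now \eqref{eq:S} implies $\norm f_p\ge1$. So $\norm f_p=1$, the convergence $f_\nu\to f$ is strong, and $f\in\K$.
\end{proof}

Together with \eqref{eq:normalize}, this proves (i) and (ii) of Theorem~\ref{thm:main}. Applied to sequences in $\K$, including constant ones, it shows that $\K$ is a compact subset of $L^p$ consisting of fixed points of $S$. The first paragraph of the proof does not use the lower bound on $\int_\B f_\nu$. Applied to a constant sequence, it proves \eqref{eq:EL}.

\section{Step 3: Smoothness}

\begin{proposition}\label{prop:smooth}
$\K$ is a bounded subset of $W^{n,p}(\R^d)$ for every $n$. Consequently its elements are $C^\infty$, and $R_0=\sup_{g\in\K}\norm g_{C^1}$ is finite.
\end{proposition}

\begin{proof}
The map $S$ is the restriction to the diagonal of a bounded $d^2$-linear map on real $L^p$, so it is $C^\infty$. It commutes with the translations $\tau_zg=g(\cdot+z)$. Fix $f\in\K$. The derivative of $S$ at $f$ is
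\[
S'(f)h=d^2\A^{-dq}\big(\T^*[(\T f)^d]\big)^{d-1}\,\T^*\big[(\T f)^{d-1}\T h\big].
\]
This operator is compact on $L^p$. Indeed, let $h_\nu\rightharpoonup0$. By Lemma~\ref{lem:local}, a subsequence of $|\T h_\nu|^p$ tends to zero almost everywhere, hence weakly in $L^d$. Since $(\T f)^{(d-1)p}\in L^{d/(d-1)}$, it follows that $\norm{(\T f)^{d-1}\T h_\nu}_p\to0$, and so $\norm{S'(f)h_\nu}_p\to0$, along that subsequence.

Approximate identities converge uniformly on compact subsets of $L^p$. We can therefore choose $\zeta\in C_c^\infty$ so that the operator $Ph=\zeta*h$ satisfies $\norm{(I-P)S'(f)}<1$. By the inverse function theorem,
\[
\Phi(g)=g-(I-P)S(g)
\]
is a $C^\infty$ diffeomorphism from an open neighborhood $U$ of $f$ onto an open subset of $L^p$.

Let $g\in\K\cap U$. Every translate of $g$ is fixed by $S$, so $\Phi(\tau_zg)=P\tau_zg$. For small $z$ we also have $\tau_zg\in U$, and hence
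\begin{equation}\label{eq:trick}
\tau_zg=\Phi^{-1}\big((\tau_z\zeta)*g\big).
\end{equation}
Since $z\mapsto\tau_z\zeta$ is a $C^\infty$ map into $L^1$, the right side is a $C^\infty$ function of $(z,g)$, with values in $L^p$, on an open subset of $\R^d\times L^p$ containing $\{0\}\times(\K\cap U)$. Differentiate \eqref{eq:trick} in $z$ at $z=0$. We find that every distributional derivative $\partial^\alpha g$ belongs to $L^p$ and depends continuously on $g\in\K\cap U$.

As $f$ was arbitrary, $\partial^\alpha:\K\to L^p$ is continuous. It is bounded because $\K$ is compact. Sobolev embedding gives the remaining assertions.
\end{proof}

\section{Loose ends}

\begin{proof}[Proof of \textup{(iii)} and \textup{(iv)}]
We first verify \eqref{eq:bounds} and \eqref{eq:split} for all $g\in\K$. By compactness,
\[
\rho(R)=R^{-1}+\sup_{g\in\K}\int_{|x|\ge R}g^p
\]
tends to zero. Since $\int_{\{g<\varepsilon\}}g^p\le\rho(R)+CR^d\varepsilon^p$, there are $\varepsilon_j\downarrow0$ such that $\int_{\{g<\varepsilon_j\}}g^p\le2^{-j}$ for all $g\in\K$ and $j\ge1$. Put $\Psi(0)=0$ and
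\[
\Psi(t)=t^p\big(1+t+\#\{j:t<\varepsilon_j\}\big)\qquad(t>0).
\]
Then $\Psi$ has the required growth, and $\int\Psi(g)\le C_0:=R_0+2$ on $\K$. For \eqref{eq:split}, let $\eta(R)=R_0/R$, and take $(g^\sharp,g^\flat)$ to be $(g,0)$ if $R\ge R_0$ and $(0,g)$ otherwise.

By \eqref{eq:normalize}, some symmetry carries any nonnegative extremizer of norm one into $\K$. This proves (iv). Given an extremizing sequence, choose $\phi_\nu$ by \eqref{eq:normalize} for all large $\nu$, and arbitrarily for the other $\nu$. Proposition~\ref{prop:compact}, applied to each subsequence, shows that the $L^p$ distance from $\phi_\nu^*f_\nu$ to $\K$ tends to zero. Taking $g_\nu$ to be a nearest point of $\K$ proves (iii).
\end{proof}

\begin{proof}[Proof of \textup{(v)}]
Let $f$ be a complex-valued extremizer, normalized so that $\norm f_p=1$. Since $|\T f|\le\T|f|$, the function $|f|$ is an extremizer, and $|\T f|=\T|f|<\infty$ almost everywhere. Some symmetry carries $|f|$ into $\K$, so $|f|$ agrees almost everywhere with a $C^\infty$ function.

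For almost every $x$, equality holds in the triangle inequality for the integral $\T f(x)$, so its integrand has constant argument where it is nonzero. Hence $|\T(f\chi_E)|=\T(|f|\chi_E)$ almost everywhere, for each ball $E$. Applying \eqref{eq:energy} to both functions gives
\[
\iint_{E\times E}k(y,z)\Big(|f(z)f(y)|-\operatorname{Re}\big(f(z)\overline{f(y)}\big)\Big)\,dz\,dy=0 .
\]
Since $k>0$ and $E$ is arbitrary, $f(z)\overline{f(y)}\ge0$ for almost every $(y,z)$. Thus $f$ is a unimodular constant times $|f|$.
\end{proof}

\begin{proof}[Proof of \textup{(vi)}]
Equation \eqref{eq:EL} was proved in \S\ref{sec:weak}. The function $w_y(a)=\jap{2a}^{1-d}$ belongs to $L^{d/(d-1)}(\R^{d-1})$. By \eqref{eq:kernel}, H\"older's inequality and \eqref{eq:EL}, for almost every $y$,
\[
\int k(y,z)f(z)\,dz=\int w_y\,(\T f)_y\le C\big(\T^*[(\T f)^d](y)\big)^{1/d}\le Cf(y)^{1/d^2}.
\]
The kernel $k$ is bounded away from zero on bounded sets, and $f\ne0$. So the left side has a positive lower bound on every compact set.
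\end{proof}

\end{document}
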